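\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{On the optimal order of hyperconvexity of pseudoconvex domains with continuous boundary in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}:
On every bounded pseudoconvex domain in $\C^n$ with continuous boundary we construct a bounded plurisubharmonic exhaustion function with a two-sided estimate determined by the modulus of continuity of the boundary. For $n\geq3$ the estimate is optimal, up to the value of an exponent, for every modulus between Lipschitz and H\"older. In particular, log-Lipschitz domains have infinite log-hyperconvexity index, H\"older domains can have finite log-hyperconvexity index, and no modulus weaker than Lipschitz forces a positive hyperconvexity index.

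\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with boundary distance $d$. It is hyperconvex if some negative plurisubharmonic (psh) function on $\Omega$ tends to $0$ at $\partial\Omega$. Hyperconvexity was established for $C^2$ boundaries by Diederich and Forn\ae ss \cite{DF}, for $C^1$ boundaries by Kerzman and Rosay \cite{KR}, and for Lipschitz boundaries by Demailly \cite{De}. In the Lipschitz case Harrington \cite{Ha} found a psh function comparable to $-d^{\alpha}$. Avelin, Hed and Persson \cite{AHP} proved hyperconvexity for log-Lipschitz boundaries, and Chen \cite{C21} for H\"older boundaries. A global estimate in the H\"older case was given by Chen and Xiong \cite{CX1}. Recently Wang and Yang \cite{WY} proved hyperconvexity for all continuous boundaries; see also Harz \cite{Hz}. Their estimate is local: in one chart, the Green function is controlled by the square root of the vertical distance to the boundary.

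Global rates of decay are measured by two indices, due to Chen \cite{C17} and to Chen and Zheng \cite{CZ}.

\begin{definition}
The hyperconvexity index $\alpha(\Omega)$ is the supremum of all $\alpha\geq0$ for which some continuous psh function $u<0$ on $\Omega$ satisfies $-u\leq Cd^{\alpha}$ near $\partial\Omega$. The log-hyperconvexity index $\alpha_l(\Omega)$ is defined in the same way, with $(-\log d)^{-\alpha}$ in place of $d^\alpha$.
\end{definition}

Yu \cite{Yu} showed that $\alpha_l(\Omega)>0$ for H\"older boundaries, by producing a psh function comparable to $-(-\log d)^{-\tau}/\log(-\log d)$. Two questions remain: which global estimate holds for a general continuous boundary, and whether it can be improved.

\begin{definition}
A modulus is a continuous, strictly increasing function $\omega$ on $[0,\infty)$ such that $\omega(0)=0$, $\omega(t)/t$ is nonincreasing, and $\omega(t)=t$ for $t\geq1$. A domain has $C^\omega$ boundary if near each boundary point it has the form $\{\im z_n<g(z',\re z_n)\}$ in some holomorphic coordinates, with $|g(p)-g(q)|\leq C\omega(|p-q|)$. For $t>0$, we let $N_\omega(t)$ be the least $k\geq0$ such that the $k$-th iterate of the function $2\omega$ sends $t$ into $[1,\infty)$.
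\end{definition}

Every bounded domain with continuous boundary has $C^\omega$ boundary for some $\omega$. The function $N_\omega$ is finite and nonincreasing, and it tends to $\infty$ at $0$.

\begin{theorem}
Let $\omega$ be any modulus and let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^\omega$ boundary. There are $\tau,M_1,M_2>0$ and a continuous psh function $u$ on $\Omega$ with
\begin{equation}\label{main}
-M_1e^{-\tau N_\omega(d(z))}\leq u(z)\leq -M_2e^{-\tau N_\omega(d(z))},\qquad z\in\Omega .
\end{equation}
\end{theorem}

Writing $L=-\log d$ and renaming $\tau$, we get for example:
\[
\begin{array}{l|l}
\omega(t)\text{ for small }t & \text{size of }-u\\ \hline
t & d^{\tau}\\
t(-\log t)^{a},\ a>0 & \exp(-(\tau+o(1))L/\log L)\\
t\exp((-\log t)^{a}),\ 0<a<1 & \exp(-(\tau+o(1))L^{1-a})\\
t^{\beta},\ 0<\beta<1 & L^{-\tau}
\end{array}
\]
The first line is Harrington's rate. The last line contains Yu's theorem: multiply $u$ by a small constant and take the psh function $-\sqrt{-u}/\log(-1/u)$. Our second theorem says that none of these rates can be improved, except for the value of $\tau$. (For the first line this is just the Hopf lemma on a ball.)

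\begin{theorem}
Let $n\geq3$. Let $\omega$ be a modulus such that, as $t\to0$, $\omega(t)/t\to\infty$ and $\omega(t)=O(t^\beta)$ for some $\beta>0$. There are a bounded pseudoconvex domain $\Omega\subset\C^n$ with $C^\omega$ boundary, a constant $\tau'>0$ and points $p_j\in\Omega$ with $d(p_j)\to0$, such that every psh function $u<0$ on $\Omega$ satisfies
\begin{equation}\label{sharp}
u(p_j)\leq -c_u\,e^{-\tau'N_\omega(d(p_j))}\qquad\text{for all }j,
\end{equation}
with some $c_u>0$. The boundary charts can be taken to be affine and unitary.
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item[(i)] If $\log\omega(t)/\log t\to1$ as $t\to0$, then $\alpha_l(\Omega)=\infty$ for every bounded pseudoconvex domain with $C^\omega$ boundary. This includes log-Lipschitz domains.
\item[(ii)] For $n\geq3$ and $0<\beta<1$, some bounded pseudoconvex domain in $\C^n$ with $\beta$-H\"older boundary has $\alpha_l(\Omega)<\infty$.
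\item[(iii)] For $n\geq3$, all bounded pseudoconvex domains in $\C^n$ with $C^\omega$ boundary have $\alpha(\Omega)>0$ if and only if $\omega(t)=O(t)$.
\end{enumerate}
\end{corollary}

The acknowledgements of \cite{WY} report, without proof, that the local estimate of that paper and a result of Xiong give a positive hyperconvexity index for pseudoconvex H\"older domains. We have not seen the latter result. The local form of this assertion is true (see Lemma 1), but Corollary 1 shows that it fails for the global index of Definition 1 when $n\geq3$. Hyperconvex Hartogs domains with $\alpha(\Omega)=0$ appear in \cite{CX2}; they have cusps of infinite order and are not H\"older. We do not know whether Theorem 1 is optimal for $n=2$, or for moduli that satisfy no H\"older bound.

For Theorem 1 we use an explicit local barrier with two-sided bounds. As in \cite{WY,Hz}, it rests on the fact that real translations in one direction preserve the domain locally, but we use a theorem of S\l odkowski instead of disc formulas. The barriers are then patched in the manner of \cite{KR,CM,Yu}. The domain in Theorem 2 has an annulus in its boundary, like the worm domain \cite{DFw}. The direction in which the boundary is a graph changes along the annulus, and one turn around it changes the depth by a factor $(\omega(t)/t)^\epsilon$ while costing a negative psh function only a bounded factor.

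\section{Proof of Theorem 1}

Throughout, $N=N_\omega$, and $c,C$ are positive constants that may change from line to line. We need the following result of S\l odkowski \cite{Sl}.

\medskip
\noindent\emph{Let $G\subset\C$ be open and let $Y$ be an upper semicontinuous map from $G$ to the nonempty compact subsets of $\C$. Assume that $\{(\zeta,\mu)\in G\times\C:\mu\notin Y(\zeta)\}$ is pseudoconvex. If $\chi$ is psh near the graph of $Y$, then $\zeta\mapsto\max_{\mu\in Y(\zeta)}\chi(\zeta,\mu)$ is subharmonic.}

\begin{lemma}
Each point of $\partial\Omega$ has a neighborhood $U$ and a continuous psh function $v<0$ on $\Omega\cap U$ such that $-v<1$ and
\begin{equation}\label{local}
C^{-1}d\leq(-v)^3\leq C\omega(d).
\end{equation}
\end{lemma}

\begin{proof}
Take coordinates as in Definition 2, centered at the point and valid near $\{|z|\leq3r\}$, with $r\leq1$. Put $e=(0',i)$, $D=\Omega\cap\{|z|<3r\}$ and $U=\{|z|<r\}$. For $z\in\Omega\cap U$, the closed set
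\[
X(z)=\{\lambda\in\C:z+\lambda e\notin D\}
\]
contains $\{|\lambda|\geq4r\}$ and does not meet $[-r,0]$.

On $\C\setminus(-\infty,0]$ we have $\re\lambda^{1/3}\geq\frac12|\lambda|^{1/3}$. Hence
\[
\psi(\lambda)=\max\{-\re\lambda^{1/3},\,-\tfrac12r^{1/3}\}
\]
is constant for $|\lambda|\geq r$, and extends to a continuous subharmonic function on $(\C\cup\{\infty\})\setminus[-r,0]$. Define
\[
v(z)=\max_{\lambda\in X(z)}\psi(\lambda).
\]
The compact sets $Y(z)=\{0\}\cup\{1/\lambda:\lambda\in X(z)\}$ are locally uniformly bounded. The complement of their graph is the pseudoconvex open set
\[
\{(z,\mu)\in(\Omega\cap U)\times\C:\ \mu\neq0,\ z+e/\mu\in D\}.
\]
Thus $Y$ and $v$ are upper semicontinuous. S\l odkowski's theorem, applied on complex lines with $\chi=\psi(1/\mu)$, shows that $v$ is psh.

Lower semicontinuity needs checking only where $v(z)>-\frac12r^{1/3}$. There $v(z)=\psi(\lambda)$ with $\lambda\in X(z)$ and $|\lambda|<r$. For small $s>0$ the point $z+(\lambda+s)e$ lies strictly above the graph of $g$, so $v\geq\psi(\lambda+s)$ near $z$. Letting $s\to0$ gives continuity.

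Every $\lambda\in X(z)$ with $|\lambda|<r$ satisfies $|\lambda|\geq c\,d(z)$, which gives the first inequality in \eqref{local}. The number $h(z)=g(z',\re z_n)-\im z_n$ belongs to $X(z)$, so $(-v)^3\leq h$. Since $h$ has modulus of continuity $C\omega$ and vanishes on $\partial\Omega$, we have $h\leq C\omega(d)$.
\end{proof}

Barriers from different charts need not be comparable. We make them so by a concave change of scale. Define $s_0=1$ and $2\omega(s_{k+1})=s_k$, so that $N=k$ on $[s_k,s_{k-1})$. With $a_k=s_k^{1/3}$ and $q=2^{-1/3}$ we have $a_{k+1}\leq qa_k$. The function
\[
\Phi(x)=\inf_{j\geq0}q^j(1+x/a_j),\qquad x>0,
\]
is concave and nondecreasing. Let $a_k\leq x<a_{k-1}$. The term $j=k-1$ is at most $2q^{k-1}$. Every term is at least $q^k$: this is clear for $j\leq k$, and for $j>k$ it follows from $a_j\leq q^{j-k}a_k$. Thus $\Phi(x)$ is comparable to $q^{N(x^3)}$ on $(0,1)$.

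Replacing $t$ by $2t$ or by $\omega(t)$ changes $N(t)$ by at most $1$. Therefore \eqref{local} gives $|N((-v)^3)-N(d)|\leq C$.

Choose finitely many open sets $U_j'\Subset U_j$ such that the $U_j'$ cover $\overline\Omega$, $U_0\Subset\Omega$, and each $U_j$ with $j\geq1$ carries a function $v_j$ from Lemma 1. Put $\phi_0=1$ and $\phi_j=\Phi(-v_j)$ for $j\geq1$. Each $-\phi_j$ is continuous and psh, and for some $C_0>1$,
\begin{equation}\label{comp}
C_0^{-1}q^{N(d)}\leq\phi_j\leq C_0\,q^{N(d)}\qquad\text{on }\Omega\cap U_j.
\end{equation}
Take $\chi_j\in C_c^\infty(U_j)$ with $0\leq\chi_j\leq1$ and $\chi_j=1$ on $U_j'$. In the standard coordinates put $h_j=M'-M|z|^2-\chi_j$, where $M$ and then $M'$ are so large that $-h_j$ is psh and $1\leq h_j\leq M'$ on $\Omega$. For $0<\eta<1$ let
\[
u(z)=\max_{\{j:\,z\in U_j\}}\bigl(-\phi_j(z)^{\eta}\,h_j(z)^{1-\eta}\bigr).
\]
Each entry is psh, since $x^\eta y^{1-\eta}$ is concave and increasing in each variable. Suppose that $z\in\Omega\cap U_j$ and $\chi_j(z)=0$, and pick $k$ with $z\in U_k'$. Then at $z$,
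\[
\frac{\phi_j^\eta h_j^{1-\eta}}{\phi_k^\eta h_k^{1-\eta}}\geq C_0^{-2\eta}\Bigl(1+\frac1{M'}\Bigr)^{1-\eta}>1,
\]
provided $\eta$ is small. So the $j$-th entry does not contribute near $\partial U_j$, and $u$ is continuous and psh on $\Omega$. By \eqref{comp}, it satisfies \eqref{main} with $\tau=\frac\eta3\log2$. \qed

\section{Proof of Theorem 2}

We work in $\C^3$ with coordinates $(z,w)$, $w=(w_1,w_2)$. The case $n>3$ will follow by taking a product with a ball. We write $e_1,e_2$ for the standard basis of $\C^2$, $\partial_l$ for the derivative with respect to $\re w_l$, and $\mathcal EH(w)=\frac{d}{ds}H(sw)|_{s=1}$.

\medskip
\noindent\textbf{Step 1. Scales.}
Let $\theta=1/100$. Let $0<\epsilon\leq10^{-3}$ be an absolute constant, small enough for Lemma 2 below, and put
\[
K(t)=(\omega(t)/t)^{\epsilon}.
\]
Then $K\geq1$ is nonincreasing, $t^\epsilon K(t)$ is increasing, $K=1$ on $[1,\infty)$, and $K(t)\to\infty$ as $t\to0$. Fix $a>0$ with $K(5a)\geq10^4$. Then fix $t_1>0$ so small that $t_0:=\sqrt{t_1\omega(t_1)}<a/2$. For $j\geq1$ define
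\[
K_j=K(t_j),\qquad t_{j+1}=t_j/K_j,\qquad J_j=(t_jK_j^{-1/4},\,t_jK_j^{1/4}).
\]
We have $10^4\leq K_j\leq K_{j+1}\leq K_j^{1+\epsilon}$ and $t_jK_j^{1/4}\to0$. Also $t_0/t_1=K_1^{1/(2\epsilon)}$, so $K(t_0)\geq K_1^{1/2}$.

Let $A=(0,\infty)\setminus\bigcup_{j\geq1}J_j$. For $j\geq0$ let $I_j$ be the closed middle third of $[t_{j+1},t_j]$ on the logarithmic scale. The endpoints of a gap between an interval $I_j$ and a neighboring interval $J_k$ have ratio at least $(10^4)^{1/12-\epsilon/4}>2$. Hence
\begin{equation}\label{gap}
[r/2,2r]\subset A\ \text{ for }r\in I_j,\qquad [s/2,s]\subset A\ \text{ for }s=\inf J_j.
\end{equation}

Choose a smooth nondecreasing function $\sigma$ on $(0,\infty)$, locally constant off $\bigcup I_j$, with $\sigma=1$ on $[t_0,\infty)$ and $\sigma=1/K_j$ on $J_j$. Set $\sigma(0)=0$. Across $I_j$, the function $\log\sigma$ has to increase by at most $2\epsilon\log(t_j/t_{j+1})$. By rescaling one fixed smooth step function we can therefore arrange that
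\begin{equation}\label{sigma}
\Bigl|\Bigl(r\frac{d}{dr}\Bigr)^k\log\sigma\Bigr|\leq C\epsilon,\qquad k=1,2,
\end{equation}
with $C$ absolute. On $[t_{j+1},t_j]$ we have $\sigma\geq1/K_{j+1}\geq K(t_j)^{-2}$, so
\begin{equation}\label{sigmalow}
K(r)^{-2}\leq\sigma(r)\leq1\qquad\text{for all }r>0.
\end{equation}

Next define
\[
B(r)=\int_A\log^+(r/t)\,dt,\qquad f(\lambda)=\re\lambda+\theta B(|\lambda|)\quad(\lambda\in\C).
\]
The function $B$ is convex and increasing in $\log r$, and $rB'(r)$ is the measure of $A\cap(0,r)$. So $B$ is $C^1$ on $(0,\infty)$, $0\leq B'\leq1$, and $0\leq B(r)\leq r$. Moreover,
\begin{equation}\label{Blow}
B(r)\geq\frac{r}{12K(r)}.
\end{equation}
This is clear if $[r/4,r/2]\subset A$. Otherwise $[r/4,r/2]$ meets some $J_j=(s,sK_j^{1/2})$. Then $2s<r<4sK_j^{1/2}\leq t_jK_j$, so $K(r)\geq K_j^{1/2}$. By \eqref{gap}, $B(r)\geq\frac s2\log2\geq r/(12K_j^{1/2})$, and \eqref{Blow} follows.

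On the other hand, $B(t_jK_j^{1/4})\leq t_jK_j^{-1/4}(1+\frac12\log K_j)=o(t_j)$. Consequently, as $j\to\infty$, uniformly for $|\lambda|\leq t_jK_j^{1/4}$,
\begin{equation}\label{flat}
f(\lambda)=\re\lambda+o(t_j),\qquad K_j\,\sigma(|\lambda|)f(\lambda)=\re\lambda+o(t_j).
\end{equation}
For the second formula, note that $K_j\sigma=1$ on $\overline{J_j}$, while below $J_j$ we have $K_j\sigma\leq1$ and $|\lambda|=o(t_j)$.

\medskip
\noindent\textbf{Step 2. Four functions on $\C^2$.}

\begin{lemma}
Let $F(w)=\re w_2+\mu B(|w|)+\nu|w_1|$, where $\theta/2\leq\mu\leq\theta$ and $0\leq\nu\leq\theta$. Let $H$ be $F$ or $\sigma(|w|)F$. If $\epsilon$ is small enough, then $H$ is psh and $(1+3\theta)$-Lipschitz on $\C^2$, and for $w\neq0$,
\[
\partial_2H\geq\tfrac12\sigma(|w|),\qquad|\mathcal EH-H|\leq2\theta|w|.
\]
\end{lemma}

\begin{proof}
Put $r=|w|$ and $S=\sigma(r)$. The function $F$ is psh and $(1+2\theta)$-Lipschitz, with $F(0)=0$, $\partial_2F\geq1-\theta$, and $|\mathcal EF-F|=\mu|rB'-B|\leq\theta r$. By \eqref{sigma},
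\begin{equation}\label{S}
|\nabla S|\leq C\epsilon S/r,\qquad|\nabla^2S|\leq C\epsilon S/r^2.
\end{equation}
The product rule now gives everything except that $SF$ is psh.

Off the origin, this only needs checking near points with $r\in I_j$. There $B$ is smooth by \eqref{gap}, with $rB'\geq r/2$ and $r(rB')'=r$. The Levi form of $B(|w|)$ has eigenvalues $(rB')'/(4r)$ and $B'/(2r)$, both at least $1/(4r)$. Since $|w_1|$ is psh, the product rule and \eqref{S} give, in the sense of currents,
\[
i\partial\bar\partial(SF)\geq\frac Sr\Bigl(\frac{\theta}{10}-C\epsilon\Bigr)i\partial\bar\partial|w|^2\geq0
\]
near such a point. The origin is removable because $SF$ is continuous.
\end{proof}

Restricting to $w_1=0$ gives the corresponding statements for $f(\lambda)$ and $\sigma(|\lambda|)f(\lambda)$, also when the term $\theta B$ in $f$ is replaced by $\frac\theta2B$. Define
\begin{equation}\label{four}
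\begin{aligned}
\rho_0&=\re w_2+\theta B(|w|)+\theta|w_1|, &\qquad \rho_1&=f(w_1)+f(w_2),\\
\rho_2&=f(w_1)+\sigma(|w_2|)f(w_2), & \rho_3&=\sigma(|w|)\rho_0 .
\end{aligned}
\end{equation}
These are psh. The construction rests on the identity
\begin{equation}\label{same}
\{\rho_0<0\}=\{\rho_3<0\}.
\end{equation}

For $k=1,2,3$, \emph{passage $k$} will lead from $\rho^-=\rho_{k-1}$ to $\rho^+=\rho_k$. In passages 1 and 3 put $(l,m)=(2,1)$, and in passage 2 put $(l,m)=(1,2)$. Then $\rho^-=\rho^+$ on $\{w_m=0\}$. Let $\tilde\rho^\pm=\rho^\pm-E^\pm$, where
\[
\begin{array}{c|ll}
k&E^-&E^+\\ \hline
1&\theta|w_1|&\frac\theta2B(|w_1|)\\[2pt]
2&\frac\theta2B(|w_2|)&\frac\theta2\sigma(|w_2|)B(|w_2|)\\[2pt]
3&\frac\theta2B(|w_1|)&\theta\sigma(|w|)|w_1|.
\end{array}
\]
By Lemma 2, each $\rho\in\{\rho^\pm,\tilde\rho^\pm\}$ is psh and $2$-Lipschitz, vanishes at $0$, and satisfies
\begin{equation}\label{rho}
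\partial_l\rho\geq\tfrac12\sigma(|w_l|)\quad(w_l\neq0),\qquad|\mathcal E\rho-\rho|\leq4\theta|w|.
\end{equation}
The four functions $\rho^\pm,\tilde\rho^\pm$ agree on $\{w_m=0\}$, so any two of them differ by at most $4|w_m|$. By \eqref{sigmalow} and \eqref{Blow},
\begin{equation}\label{reserve}
E^\pm\geq\frac{\theta}{24}|w_m|K(|w_m|)^{-3}\geq2|w_m|K(|w_m|)^{-4}\qquad\text{for }0<|w_m|\leq5a.
\end{equation}

\medskip
\noindent\textbf{Step 3. The domain.}
For $-4\leq b\leq5$ and $r\geq0$ let
\[
P(b,r)=\int_0^\infty\log^+\frac{rK(t)^b}{t}\,dt.
\]
As a function of $\log t$, $\log(tK(t)^{-b})$ has difference quotients in $[1-5\epsilon,1+5\epsilon]$. So for $r>0$ the integrand is positive exactly on $(0,T)$, where $T=T(b,r)$ is the unique solution of $T=rK(T)^b$. The function $T$ is continuous, and
\begin{equation}\label{P}
r\frac{\partial P}{\partial r}=T\geq\frac{P}{1+5\epsilon},\qquad\frac{\partial P}{\partial b}=\int_0^T\log K(t)\,dt\in[0,\epsilon].
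\end{equation}
We have $T\geq r$ if $b\geq0$, and $T\leq r$ if $b\leq0$. In both cases $T\leq rK(r)^b$. It follows that for $0<r\leq5a$,
\begin{equation}\label{P2}
P(-4,r)\leq2rK(r)^{-4},\qquad\frac{\partial P}{\partial b}\geq r\log K(r)\geq4r\quad\text{if }b\geq0.
\end{equation}
Also $0\leq\partial P/\partial r\leq K(r)^5$ and $\int_0^tK^5\leq2tK(t)^5$. Thus $P$ has modulus of continuity $C\omega_1$, where
\[
\omega_1(t)=tK(t)^5.
\]

Let $\zeta=x+iy$ with $|y|<5/4$, and let $|w|<5a$. The functions
\[
b^\pm(\zeta)=\max\{-4,\ 3-x^2+y^2\pm x\}
\]
are subharmonic, with values in $[-4,5]$. In passage $k$ put
\[
G^\pm(\zeta,w)=\tilde\rho^\pm(w)+P(b^\pm(\zeta),|w_m|),\qquad R^\pm=\max\{\rho^\pm,G^\pm\}.
\]
These are psh, because $\log K\geq0$ makes the integrand in $P(b^\pm(\zeta),|w_m|)$ psh. From \eqref{reserve} and \eqref{P2} we obtain three facts.
\begin{itemize}
\item If $|x|\geq4$, then $b^\pm=-4$, so $R^\pm=\rho^\pm$.
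\item If $|x|\leq1$, then $b^\pm\geq1$, so $P(b^\pm,|w_m|)\geq4|w_m|$ and $R^\pm=G^\pm$.
\item If $\frac12\leq\pm x\leq1$, then $b^\pm\geq b^\mp+1$, so $G^\pm\geq G^\mp$.
\end{itemize}
Therefore
\[
R_k=\begin{cases}R^-,&x<-1/2,\\ \max\{R^-,R^+\},&|x|<1,\\ R^+,&x>1/2\end{cases}
\]
is well defined and psh. It equals $\rho_{k-1}$ for $x\leq-4$ and $\rho_k$ for $x\geq4$. We join the three passages by setting
\[
R(\zeta,w)=R_k(\zeta-10k+5,w)\qquad\text{for }10k-11<x<10k+1.
\]
Then $R$ is psh for $-1<x<31$ and has modulus of continuity $C\omega_1$. For $k=0,1,2,3$ it equals $\rho_k$ when $|x-10k|<1$.

The ball $Q=\{w:|w+(a,a)|<2a\}$ contains $0$, $-ae_1$ and $-ae_2$, and lies in $\{|w|<4a\}$. Define
\[
\Omega'=\bigl\{(e^{2\pi i\zeta/30},w):\ -1<x<31,\ |y|<1,\ w\in Q,\ R(\zeta,w)<0\bigr\}.
\]
By \eqref{same}, the two ends of the strip describe the same set. So $\Omega'$ is locally cut out of the product of an annulus and $Q$ by one psh inequality. It is thus a bounded pseudoconvex open set. Let $\Omega$ be its component containing the segment $\{(1,0,-t):0<t\leq a\}$, and put $p_j=(1,0,-t_j)$. Since $(1,0,0)\notin\Omega$, we have $d(p_j)\leq t_j$.

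\medskip
\noindent\textbf{Step 4. The boundary is $C^\omega$.}
Fix $p=(z,w)\in\partial\Omega'$. Choose a local branch of $\zeta$ and a passage containing it. Near $p$ we have $\Omega'=\{\Gamma<0\}$, where $\Gamma$ is the maximum of those of the functions
\[
R,\qquad y^2-1,\qquad|w+(a,a)|^2-4a^2
\]
that vanish at $p$. We claim that there is a constant vector $\mathbf v=(\mathbf v_z,\mathbf v_w)\in\C^3$ with
\begin{equation}\label{descent}
\Gamma(p'+s\mathbf v)\leq\Gamma(p')-c\,sK(s)^{-2}
\end{equation}
for all $p'$ near $p$ and all small $s>0$.

Assume the claim. Then $\Omega'$ is, near $p$, one side of a graph over the real hyperplane orthogonal to $\mathbf v$. Suppose that the heights of this graph over two points at distance $t$ differ by $s|\mathbf v|$, with $s\geq t$. Then
\[
c\,sK(t)^{-2}\leq c\,sK(s)^{-2}\leq C\omega_1(t),
\]
so $s\leq CtK(t)^7\leq C\omega(t)$. Hence $\Omega'$, and with it $\Omega$, has $C^\omega$ boundary in affine unitary charts.

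We now prove the claim. If $|y|<1$ at $p$, take $\mathbf v_z=0$. If $|y|=1$, let $\mathbf v_z$ point radially into the annulus. Along this vector, at $p$, the derivative of $x$ is zero and that of $y^2$ is negative. So the functions $b^\pm$, and hence $R$, are nonincreasing along $\mathbf v_z$ near $p$. It remains to choose $\mathbf v_w$ so that it points strictly into $Q$ if $w\in\partial Q$, and decreases $R$ at the rate \eqref{descent} if $R(p)=0$. If $R(p)<0$, take $\mathbf v_w=-w$. If $R(p)=0$, there are two cases.

\emph{Case 1: $w\in Q$ or $\re w_l>-a$.} Take $\mathbf v_w=-e_l$, which points strictly into $Q$ if $w\in\partial Q$. The terms $P(b^\pm,|w_m|)$ do not depend on $w_l$. On at least half of any segment of length $s$ parallel to $e_l$ we have $|w_l|\geq s/4$. By \eqref{rho} and \eqref{sigmalow}, $R$ decreases along the segment by at least $\frac s4\sigma(\frac s4)\geq c\,sK(s)^{-2}$.

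\emph{Case 2: $w\in\partial Q$ and $\re w_l\leq-a$.} Take $\mathbf v_w=-ae_l-w$, which points strictly into $Q$. Here $\sigma(|w_l|)=1$. Moreover $w_m\neq0$, since otherwise $R(p)=f(w_l)\leq-a+4\theta a<0$. So the functions $\rho^\pm,G^\pm$ have continuous $w$-gradients near $p$. Near $p$, $R$ is the maximum of some of them, all vanishing at $p$. Write such a function as $G=\rho+P$, where the term $P$ may be absent. At $p$ we have $P=-\rho\leq8a$, so \eqref{rho} and \eqref{P} give
\[
\mathcal EG\geq\rho-16\theta a+(1-5\epsilon)P\geq-16\theta a-40\epsilon a\geq-a/5.
\]
The derivative of $G$ along $\mathbf v_w$ at $p$ is thus
\[
-a\,\partial_l\rho-\mathcal EG\leq-a/2+a/5<0.
\]
This proves the claim.

\medskip
\noindent\textbf{Step 5. One turn around the annulus.}
Let $u<0$ be psh on $\Omega$, with $u\not\equiv-\infty$. Extend it by $-1$ to any other components of $\Omega'$, and put $V(\zeta,w)=-u(e^{2\pi i\zeta/30},w)$. We use a standard consequence of the mean value inequality:

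\medskip
\noindent(H) \emph{Let $D\subset\C^k$ be a domain, let $S\subset D$ have interior points, and let $S'\subset D$ be compact. There is $c>0$ such that $\inf_{S'}W\geq c\inf_SW$ for all positive superharmonic functions $W$ on $D$.}
\medskip

For $l=1,2$ and $m=3-l$, and for $k=0,1,2,3$, set
\[
S_j^l=\{w:|w_l+t_j|\leq t_j/4,\ |w_m|\leq t_jK_j^{-7}\},
\]
\[
V_k(S)=\inf\{V(\zeta,w):|\zeta-10k|\leq1/2,\ w\in S\}.
\]
We show that for all large $j$, with constants independent of $j$ and $u$,
\begin{equation}\label{chain}
\begin{aligned}
V_0(S^2_{j+1})&\gtrsim V_1(S^2_{j+1})\gtrsim V_1(S^1_{j+1})\gtrsim V_2(S^1_{j+1})\\
&\gtrsim V_2(S^2_j)\gtrsim V_3(S^2_j)=V_0(S^2_j).
\end{aligned}
\end{equation}
The final equality holds by periodicity.

\emph{First, third and fifth inequalities.} Consider passage $k$, with its indices $(l,m)$, and let $w\in S_j^l$. If $w_m$ is replaced by $0$, the value of $R$ becomes $f(w_l)$ or $f(w_l)/K_j$, and $f(w_l)\leq-t_j/2$. Hence, for large $j$,
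\[
R(\zeta,w)\leq-\frac{t_j}{2K_j}+C\omega_1(t_jK_j^{-7})\leq-\frac{t_j}{2K_j}+Ct_jK_j^{-2+35\epsilon}<0
\]
on the whole rectangle $10k-11<x<10k+1$, $|y|<1$. Applying (H) to $V(\cdot,w)$ on this rectangle gives $V_{k-1}(S_j^l)\gtrsim V_k(S_j^l)$. This also shows that $V$ is defined on all the sets in \eqref{chain}.

\emph{Second and fourth inequalities.} Fix $\zeta$ with $|\zeta-10k|\leq1/2$, where $k=1$ or $2$, so that $R=\rho_k$. Put
\[
\begin{array}{lll}
\xi=(w_2/t_{j+1},\,w_1/t_{j+1}),&\Lambda=K_{j+1}&\text{if }k=1,\\
\xi=(w_1/t_{j+1},\,w_2/t_j),&\Lambda=K_j&\text{if }k=2.
\end{array}
\]
In both cases \eqref{flat} gives
\[
\rho_k/t_{j+1}=\re(\xi_1+\xi_2)+o(1)\qquad\text{for }|\xi_1|,|\xi_2|\leq\Lambda^{1/4}.
\]
So for large $j$, $V$ is defined at all such $\xi$ with $\re(\xi_1+\xi_2)<-1/4$.

Let $M$ be the right side of the inequality to be proved. Then $V\geq M$ on $\{|\xi_1|\leq\Lambda^{-7},\ |\xi_2+1|\leq1/4\}$. For $|\gamma+1|\leq1/8$, restrict $V$ to the disc
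\[
\xi_2=\gamma-\xi_1,\qquad|\xi_1|\leq\Lambda^{1/5}.
\]
There it is positive and superharmonic, and it is at least $M$ for $|\xi_1|\leq\Lambda^{-7}$. By the minimum principle,
\[
V\geq M\,\frac{\log(\Lambda^{1/5}/|\xi_1|)}{\log\Lambda^{36/5}}\geq\frac M{36}\qquad\text{for }\Lambda^{-7}\leq|\xi_1|\leq1.
\]
Thus $V\geq M/36$ on the fixed set $S=\{|\xi_1|\leq1,\ |\xi_1+\xi_2+1|\leq1/8\}$. Now apply (H) with
\[
D=\{|\xi_1|,|\xi_2|<3,\ \re(\xi_1+\xi_2)<-\tfrac14\},\qquad S'=\{|\xi_1+1|\leq\tfrac14,\ |\xi_2|\leq\tfrac14\}.
\]
The set $S'$ contains $S_{j+1}^2$ if $k=1$, and $S_{j+1}^1$ if $k=2$. This proves \eqref{chain}.

Since $V$ is positive and lower semicontinuous, its infimum on a compact set is positive. Iterating \eqref{chain} gives
\begin{equation}\label{geom}
-u(p_j)\geq c_u\,e^{-Cj}\qquad\text{for all }j\geq1,
\end{equation}
with $C$ independent of $u$.

\medskip
\noindent\textbf{Step 6. Counting the turns.}
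Fix an integer $k_0\geq3/\epsilon$ and let $j>k_0$. Either $\log K_j\geq2\log K_{j-k_0}$, or
\[
t_{j-k_0}\geq t_jK_{j-k_0}^{k_0}\geq t_jK_j^{3/(2\epsilon)}\geq2\omega(t_j),
\]
in which case $N(t_j)\geq N(t_{j-k_0})+1$. Both $N(t_j)$ and $K_j$ are nondecreasing in $j$. So $N(t_j)+\log_2\log K_j$ increases by at least $1$ in every $k_0$ steps.

Since $2\omega(t)\leq t^{\beta/2}$ for small $t$, we have $\log\log K_j\leq\log\log(1/t_j)\leq CN(t_j)$. It follows that
\[
j\leq CN(t_j)\leq CN(d(p_j)).
\]
Together with \eqref{geom}, this proves \eqref{sharp} for $n=3$.

For $n>3$, take the product of $\Omega$ with the unit ball of $\C^{n-3}$, and the points $(p_j,0)$. In Step 4, include the defining function of this ball and give $\mathbf v$ a component pointing to its center. In Step 5, restrict $u$ to $\Omega\times\{0\}$. \qed

\begin{proof}[Proof of Corollary 1]
(i) For each $\beta\in(0,1)$ we have $2\omega(t)\leq t^\beta$ for small $t$, so
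\[
N(t)\geq\frac{\log\log(1/t)}{\log(1/\beta)}-C_\beta.
\]
Hence $N(t)/\log\log(1/t)\to\infty$ as $t\to0$, and Theorem 1 gives $\alpha_l(\Omega)=\infty$.

(ii) For $\omega(t)=t^\beta$ on $[0,1]$ we have $N(t)=\log\log(1/t)/\log(1/\beta)+O(1)$ as $t\to0$. The domain of Theorem 2 therefore has $\alpha_l(\Omega)\leq\tau'/\log(1/\beta)$.

(iii) If $\omega(t)=O(t)$, then $N(t)\geq c\log(1/t)$ and Theorem 1 applies; this case is due to Harrington \cite{Ha}. Otherwise $\omega(t)/t\to\infty$ as $t\to0$. Replacing $\omega$ by $\min\{\omega(t),\sqrt t\}$ on $[0,1]$ only shrinks the class of domains, so we may assume that Theorem 2 applies. Since $N(t)=o(\log(1/t))$, \eqref{sharp} gives $\alpha(\Omega)=0$.
\end{proof}

\end{document}
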